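\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\bO}{\overline{\mathcal O}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\na}{\nabla}
\newcommand{\del}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\md}{\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\wto}{\rightharpoonup}

\title[Compressible active liquid crystals by relaxation]
{Weak Solutions for Compressible Active Liquid Crystals by a Single Relaxation Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

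\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Majumdar, Wang, and Zhang on global finite-energy weak solutions for compressible active liquid crystals in a bounded three-dimensional domain, for every $\gamma>\frac32$ and with vacuum allowed. One approximate system and one passage to the limit replace the three-level scheme, and no artificial viscosity or artificial pressure is needed. The strong convergence of the density follows from a single entropy inequality for its truncation.
\end{abstract}

\maketitle

\section{Introduction}

Active liquid crystals are suspensions of elongated particles that turn stored energy into motion. Bacterial swarms and bundles of microtubules are typical examples. In the Beris--Edwards description, their alignment is recorded by a tensor $Q$ in the space $S^3_0$ of symmetric traceless $3\times3$ matrices, and their activity enters the fluid equation as an extra stress; see \cite{GMCH}. We consider the compressible model of Chen, Majumdar, Wang, and Zhang \cite{CMWZ} in a bounded domain $\cO\subset\R^3$:
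\begin{align}
&\del_tc+u\cdot\na c=D_0\Delta c,\label{c}\\
&\del_t\rho+\dv(\rho u)=0,\label{rho}\\
&\del_t(\rho u)+\dv(\rho u\otimes u)+\na\rho^\gamma=\mu\Delta u+(\nu+\mu)\na\dv u\nonumber\\
&\qquad\qquad+\dv\big(F(Q)\mathrm I_3-\na Q\odot\na Q+Q\Delta Q-\Delta Q\,Q+\sigma_*c^2Q\big),\label{u}\\
&\del_tQ+u\cdot\na Q+Q\Omega(u)-\Omega(u)Q=\Gamma H[Q,c].\label{Q}
\end{align}
Here $c$ is the concentration of active particles, $\rho$ is the density, and $u$ is the velocity. Further, $\Omega(u)=\frac12(\na u-\na u^\top)$, $(\na Q\odot\na Q)_{ij}=\del_iQ:\del_jQ$, and
\begin{align*}
F(Q)&=\tfrac12|\na Q|^2+\tfrac12|Q|^2+\tfrac{c_*}4|Q|^4,\\
H[Q,c]&=\Delta Q-\tfrac12(c-c_*)Q+b\big(Q^2-\tfrac13|Q|^2\mathrm I_3\big)-c_*|Q|^2Q.
\end{align*}
The constants $D_0,\mu,\nu,\Gamma,c_*$ are positive, and $b,\sigma_*\in\R$. With $\vec n$ the outward normal, the initial and boundary conditions are
\begin{equation}\label{ibc}
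(c,\rho,\rho u,Q)|_{t=0}=(c_0,\rho_0,m_0,Q_0),\qquad
(\del_{\vec n}c,\,u,\,\del_{\vec n}Q)|_{\del\cO}=0,
\end{equation}
where
\begin{equation}\label{data}
\begin{gathered}
c_0\in H^1(\cO),\quad 0<\underline c\le c_0\le\overline c<\infty,\qquad Q_0\in H^1(\cO;S^3_0),\\
0\le\rho_0\in L^\gamma(\cO),\qquad m_0=0\ \text{ on }\{\rho_0=0\},\qquad |m_0|^2/\rho_0\in L^1(\cO).
\end{gathered}
\end{equation}

For the fluid alone, global weak solutions were constructed by Lions \cite{Lions} for $\gamma\ge\frac95$ and by Feireisl, Novotn\'y, and Petzeltov\'a \cite{F,FNP} for $\gamma>\frac32$. The incompressible $Q$-tensor system was treated in \cite{PZ} and, with activity, in \cite{CMWZ0}. The compressible one was treated in \cite{WXY} and, with activity, in \cite{CMWZ}; see also \cite{BMN} for dissipative solutions of a related model.

The proofs in \cite{WXY,CMWZ} follow \cite{FNP}. They remove in turn a Galerkin approximation of the velocity, an artificial viscosity, and an artificial pressure. Each of the last two limits needs its own pressure estimate, effective viscous flux identity, and compactness argument for the density. Chaudhuri, Mucha, and Zatorska \cite{CMZ} avoid the artificial viscosity, for the fluid on the torus with $\gamma\ge\frac95$, by a scheme with five parameters. The recent preprints \cite{HPZ,LZ} go below $\gamma=\frac32$ for the fluid alone, starting from artificial-pressure approximations. Our aim is to shorten the proof in the range considered in \cite{CMWZ}, with the same notion of solution.

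\begin{Definition}\label{def}
Let $\cO_T=(0,T)\times\cO$. We call $(c,\rho,u,Q)$ a finite-energy weak solution of \eqref{c}--\eqref{ibc} if it has the following properties.
\begin{enumerate}
\item[(i)] $0<c\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, $0\le\rho\in L^\infty(0,T;L^\gamma)$, $u\in L^2(0,T;H^1_0)$, and $Q\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$ with values in $S^3_0$.
\item[(ii)] Equations \eqref{c}--\eqref{Q} hold in $\mathcal D'(\cO_T)$, and \eqref{rho} holds in $\mathcal D'((0,T)\times\R^3)$ for the zero extension of $(\rho,u)$. The functions $c,\rho,\rho u,Q$ are weakly continuous in time and take the initial values in \eqref{ibc}. The boundary conditions hold in the variational sense for $c$, and as traces for $u$ and $Q$.
\item[(iii)] The energy $E=\int_\cO\big(\frac12c^2+\frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1}+F(Q)\big)\md x$ is locally integrable and satisfies, in $\mathcal D'(0,T)$,
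\begin{align*}
&\ddt E+\frac{D_0}2\|\na c\|_{L^2}^2+\frac\mu2\|\na u\|_{L^2}^2+(\nu+\mu)\|\dv u\|_{L^2}^2
+\frac\Gamma2\|\Delta Q\|_{L^2}^2+\frac{c_*^2\Gamma}2\|Q\|_{L^6}^6\\
&\qquad\le C\big(\|u\|_{L^2}^2+\|\na Q\|_{L^2}^2+\|Q\|_{L^2}^2+\|Q\|_{L^4}^4\big).
\end{align*}
\item[(iv)] If $g\in C^1(\R)$ is constant for large arguments, then the zero extension of $(\rho,u)$ satisfies
\[
\del_tg(\rho)+\dv(g(\rho)u)+\big(\rho g'(\rho)-g(\rho)\big)\dv u=0\qquad\text{in }\mathcal D'((0,T)\times\R^3).
\]
\end{enumerate}
\end{Definition}

We prove the following result, which is Theorem 1.1 of \cite{CMWZ}.

\begin{Theorem}\label{main}
Suppose that $\gamma>\frac32$, that $\cO\subset\R^3$ is a bounded $C^{2+\tau}$ domain with $\tau>0$, and that the data satisfy \eqref{data}. For every $T>0$ there is a finite-energy weak solution of \eqref{c}--\eqref{ibc} in $\cO_T$. It satisfies $\underline c\le c\le\overline c$.
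\end{Theorem}

The proof has two main ingredients. The first is to relax the inertia while leaving the viscosity and the pressure unchanged. The momentum is carried by an auxiliary velocity $w$, which is drawn towards $u$ along particle paths at rate $n$. A sink, acting only where $\rho>n$, keeps the density below $2n$. Then $\rho$ and $w$ solve ordinary differential equations along the flow, and $u$ solves a linear elliptic problem. Schauder's fixed point theorem gives a solution on all of $[0,T]$. This solution satisfies the conservation laws exactly, apart from the sink, which tends to zero by the energy estimate. Hence we can let $n\to\infty$ in one step.

The second ingredient concerns the density. In \cite{F,FNP,CMWZ} one bounds the oscillation defect measure, deduces that the limit density is a renormalized solution, and then compares two entropy balances. We apply an entropy directly to the weak limit of $\min\{\rho_n,k\}$, choosing it so that its derivative vanishes at the truncation level $k$. The truncation error is then absorbed by the monotonicity of the pressure, and the first two steps are not needed.

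Several ideas come from earlier work. The multiplier for the $Q$-equation and the resulting cancellation are those of \cite{CMWZ}. The pressure estimate follows \cite{FP}. The weak continuity of the effective viscous flux, and the idea of renormalizing the weak limit of a concave function of the density, are due to Lions \cite{Lions}. The truncations, their monotonicity inequality, and the div--curl treatment of the commutator are taken from \cite{F,FNP}. The logarithmic estimate for the Lam\'e system is used as by Sun, Wang, and Zhang \cite{SWZ}; see also \cite{Sz} for the compressible Stokes system. A different damping of the continuity equation appears in \cite{CMZ}, and the relaxation of the inertia is related to the time delay along the flow in \cite{BKS}. To our knowledge, the relaxed system and the one-step entropy argument are new. No existence or compactness theorem for compressible fluids is quoted in the proof.

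In \S\ref{s:apriori} we introduce the relaxed system and derive its energy estimate. In \S\ref{s:exist} we solve it, and in \S\ref{s:limit} we pass to the limit. Appendix \ref{app} states the classical linear results that we use.

\section{The Relaxed System and Its Dissipation Principle}\label{s:apriori}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\cO)$, $\|\cdot\|_p$ for the norm of $L^p(\cO)$, and $[\,\cdot\,]$ for the seminorm of $C^{1/2}(\bO)$. The symbol $\iint$ denotes integration over $\cO_T$. For matrices, $A:B=A_{ij}B_{ij}$, $(\na u)_{ij}=\del_ju_i$, and $(\dv A)_i=\del_jA_{ij}$. The operator $\Delta^{-1}$ is the Newtonian potential of the zero extension. By the Calder\'on--Zygmund inequality, $\na\Delta^{-1}$ and $\Delta^{-1}\dv$ are bounded from $L^p(\cO)$ to $W^{1,p}(\cO)$ for $1<p<\infty$.

Set $\lambda=\nu+2\mu$. For $u,\varphi\in H^1_0(\cO)$, the viscous form is
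\begin{equation}\label{a}
\begin{split}
a(u,\varphi)&:=\mu(\na u,\na\varphi)+(\nu+\mu)(\dv u,\dv\varphi)\\
&\phantom{:}=2\mu(\Omega(u),\Omega(\varphi))+\lambda(\dv u,\dv\varphi).
\end{split}
\end{equation}
We also use the following expressions, all with values in $S^3_0$:
\begin{gather*}
M(Q)=-\Delta Q+Q+c_*|Q|^2Q,\qquad K(Q,\varphi)=\varphi\cdot\na Q+Q\Omega(\varphi)-\Omega(\varphi)Q,\\
R(Q,c)=Q-\tfrac12(c-c_*)Q+b\big(Q^2-\tfrac13|Q|^2\mathrm I_3\big).
\end{gather*}
Thus \eqref{Q} reads $\del_tQ+K(Q,u)=\Gamma(R-M)$. For $Q\in H^2(\cO;S^3_0)$ and $M=M(Q)$, we have
\[
\big(\dv(F(Q)\mathrm I_3-\na Q\odot\na Q)\big)_i=M:\del_iQ,\qquad Q\Delta Q-\Delta Q\,Q=-(QM-MQ).
\]
Since $QM-MQ$ is antisymmetric, $(QM-MQ):\na\varphi=M:(Q\Omega(\varphi)-\Omega(\varphi)Q)$. Therefore the last term of \eqref{u} acts on a test function $\varphi$ as
\begin{equation}\label{force}
(M(Q),K(Q,\varphi))-\sigma_*(c^2Q,\na\varphi).
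\end{equation}

\subsection{The relaxed system}
Let $Y_n$ be the span of the first $n$ eigenfunctions of the Neumann Laplacian in $L^2(\cO;S^3_0)$, and let $\Pi_n$ be the orthogonal projection onto $Y_n$. By elliptic regularity, $Y_n\subset H^2(\cO)\cap C^1(\bO)$. Put
\[
M_n=\Pi_nM(Q),\qquad f_n(\varphi)=(M_n,K(Q,\varphi))-\sigma_*(\Pi_n(c^2Q),\na\varphi).
\]
With $D_t=\del_t+u\cdot\na$, the relaxed system is
\begin{align}
&\del_tc+u\cdot\na c=D_0\Delta c,\qquad \del_{\vec n}c|_{\del\cO}=0,\label{rc}\\
&\del_tQ+\Pi_nK(Q,u)=\Gamma\big(\Pi_nR(Q,c)-M_n\big),\label{rQ}\\
&D_t\rho=-\rho\dv u-r,\qquad r:=2(\rho-n)_+|\dv u|,\label{rrho}\\
&D_tw=n(u-w),\label{rw}\\
&a(u,\varphi)+n(\rho(u-w),\varphi)=(\rho^\gamma,\dv\varphi)+f_n(\varphi)\qquad\text{for all }\varphi\in H^1_0(\cO).\label{ru}
\end{align}

The initial value of $(c,Q,\rho,w)$ is $(c_0,\Pi_nQ_0,\rho_{0,n},w_{0,n})$. Here $\rho_{0,n}$ is $1/n$ plus the mollification of $\min\{\rho_0,n\}$ at scale $1/n$, so that $0<\rho_{0,n}\le2n$. We choose $w_{0,n}\in C^1(\bO)$ such that $\sqrt{\rho_{0,n}}\,w_{0,n}\to m_0/\sqrt{\rho_0}$ in $L^2$, the quotient being zero where $\rho_0=0$. Then
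\begin{equation}\label{init}
\rho_{0,n}\to\rho_0\ \text{ in }L^\gamma,\qquad \rho_{0,n}w_{0,n}\to m_0\ \text{ in }L^1,\qquad \Pi_nQ_0\to Q_0\ \text{ in }H^1.
\end{equation}

By a \emph{relaxed solution} we mean a solution of this problem such that
\begin{gather*}
u\in C([0,T];C^1(\bO)),\quad u|_{\del\cO}=0,\qquad \rho,w\in C([0,T]\times\bO),\quad \rho>0,\\
Q\in C^1([0,T];Y_n),\qquad c\in H^1(0,T;L^2)\cap L^2(0,T;H^2),\quad\underline c\le c\le\overline c.
\end{gather*}
The flow of $u$ maps $\bO$ homeomorphically onto itself, and $D_t$ in \eqref{rrho}--\eqref{rw} is the derivative along its trajectories.

If a continuous function $g$ is uniformly Lipschitz along trajectories, then Liouville's formula for the Jacobian of the flow gives
\begin{equation}\label{liou}
\ddt(g,\varphi)=(gu,\na\varphi)+(D_tg+g\dv u,\varphi)\qquad\text{for }\varphi\in C^1(\bO).
\end{equation}
As $\varphi$ need not vanish on $\del\cO$, this is an equation in $\mathcal D'((0,T)\times\R^3)$ for the zero extensions. In this sense, for $\beta\in C^1(0,\infty)$,
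\begin{equation}\label{ren}
\del_t\beta(\rho)+\dv(\beta(\rho)u)=\big(\beta(\rho)-\rho\beta'(\rho)\big)\dv u-\beta'(\rho)r.
\end{equation}
For the momentum $m:=\rho w$ we have $D_tm+m\dv u=n\rho(u-w)-rw$. We eliminate $n\rho(u-w)$ by \eqref{ru} and obtain
\begin{equation}\label{mom}
\ddt(m,\varphi)=(m,\del_t\varphi+u\cdot\na\varphi)-a(u,\varphi)+(\rho^\gamma,\dv\varphi)+f_n(\varphi)-(rw,\varphi).
\end{equation}
Since $m$, $u$, and $r$ are bounded for fixed $n$, this extends by density to all $\varphi\in L^2(0,T;H^1_0)\cap H^1(0,T;L^2)$.

\subsection{A priori estimates}
Define
\[
\cE_n=\int_\cO\Big(\frac12c^2+\frac12\rho|w|^2+\frac{\rho^\gamma}{\gamma-1}+F(Q)\Big)\md x,\qquad
s=\frac{2\gamma}{\gamma+1}\in\Big(\frac65,2\Big).
\]

\begin{Proposition}\label{p:energy}
Every relaxed solution satisfies
\begin{equation}\label{energy}
\begin{split}
&\ddt\cE_n+D_0\|\na c\|^2+a(u,u)+\Gamma\|M_n\|^2\\
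&\quad+n\int_\cO\rho|u-w|^2\md x+\int_\cO r\Big(\frac{|w|^2}2+\frac{\gamma\rho^{\gamma-1}}{\gamma-1}\Big)\md x\\
&=\Gamma(R(Q,c),M_n)+\tfrac12(c^2,\dv u)-\sigma_*(\Pi_n(c^2Q),\na u).
\end{split}
\end{equation}
Moreover, with $C$ independent of $n$,
\begin{gather}
\sup_t\big(\cE_n+\|m\|_s\big)+\int_0^T\big(\|\na c\|^2+\|u\|_{H^1}^2+\|M_n\|^2+\|Q\|_{H^2}^2\big)\md t\le C,\label{bd}\\
\iint\rho|u-w|^2\le\frac Cn,\qquad \iint r(1+|w|)\le Cn^{\frac{1-\gamma}2}.\label{small}
\end{gather}
The same constant serves for relaxed solutions on any shorter time interval.
\end{Proposition}

\begin{proof}
Test \eqref{rc} with $c$ and \eqref{rQ} with $M_n$, and use \eqref{liou} with $\varphi=1$. This gives
\begin{align*}
&\frac12\ddt\|c\|^2=-D_0\|\na c\|^2+\frac12(c^2,\dv u),\\
&\ddt\int_\cO F(Q)\,\md x=(M_n,\del_tQ)=-(M_n,K(Q,u))+\Gamma(R,M_n)-\Gamma\|M_n\|^2,\\
&\ddt\int_\cO\Big(\frac{\rho|w|^2}2+\frac{\rho^\gamma}{\gamma-1}\Big)\md x
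=n(\rho(u-w),w)-(\rho^\gamma,\dv u)-\Big(r,\frac{|w|^2}2+\frac{\gamma\rho^{\gamma-1}}{\gamma-1}\Big).
\end{align*}
Adding these to \eqref{ru} with $\varphi=u$, we obtain \eqref{energy}.

Since $c$ is bounded, $\|R\|^2\le C(\|Q\|^2+\|Q\|_4^4)$. Hence the right side of \eqref{energy} is at most $\frac\Gamma2\|M_n\|^2+\frac\mu2\|\na u\|^2+C(1+\cE_n)$. The initial energies are bounded, so Gronwall's inequality bounds $\cE_n$ and the time integrals of all the dissipation terms.

Next, $\|m\|_s\le\|\rho\|_\gamma^{1/2}\|\sqrt\rho\,w\|$. The $H^2$ bound follows from $\Delta Q=\Pi_n(Q+c_*|Q|^2Q)-M_n$, the embedding $H^1\subset L^6$, and regularity for the Neumann problem. Finally, $r$ vanishes where $\rho\le n$, so $\iint r\le n^{1-\gamma}\iint r\rho^{\gamma-1}\le Cn^{1-\gamma}$. Together with $\iint r|w|^2\le C$ and the Cauchy--Schwarz inequality, this proves \eqref{small}.
\end{proof}

\section{Existence of Relaxed Solutions}\label{s:exist}

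\begin{Proposition}\label{p:exist}
For every $n\ge1$ there is a relaxed solution on $[0,T]$.
\end{Proposition}

\begin{proof}
The proof has four steps. All constants may depend on $n$.

\smallskip
1. \emph{The elliptic problem.} Fix $\Lambda$ strictly larger than the bound for $\|Q\|$ given by \eqref{bd}. Let $\vartheta$ be a Lipschitz function with compact support that equals $1$ on $[0,\Lambda]$. Consider a state
\[
S=(\rho,w,c,Q)\in\mathcal S:=C(\bO)\times C(\bO)^3\times L^2(\cO)\times Y_n,\qquad 0\le\rho\le2n,\quad \underline c\le c\le\overline c.
\]
By the Lax--Milgram theorem, \eqref{ru} with $\vartheta(\|Q\|)f_n$ in place of $f_n$ has a unique solution $U=U(S)\in H^1_0$, and $\|U\|_{H^1}\le C(1+\|w\|_\infty)$. Subtracting two such equations shows that $U$ is Lipschitz from bounded sets of states to $H^1_0$.

The equation for $U$ has the form $a(U,\varphi)=(\rho^\gamma\mathrm I_3+G_0,\na\varphi)+(g,\varphi)$, where
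\[
G_0=\vartheta\big(QM_n-M_nQ-\sigma_*\Pi_n(c^2Q)\big),\qquad g_i=n\rho(w-U)_i+\vartheta M_n:\del_iQ.
\]
Here $\|G_0\|_{C^1}\le C$ and $\|g\|_6\le C(1+\|w\|_\infty)$. Write $g=\dv\na\Delta^{-1}g$ and use $W^{1,6}\subset C^{1/2}$. Then
\[
a(U,\varphi)=(\rho^\gamma\mathrm I_3+G,\na\varphi),\qquad \|G\|_{C^{1/2}}\le C(1+\|w\|_\infty).
\]
We apply both \eqref{schauder} and \eqref{log} to the part of $U$ generated by $\rho^\gamma\mathrm I_3$, and \eqref{schauder} alone to the part generated by $G$. Since $\rho\le2n$, there is a constant $C_1$ such that, for every $y\ge e$,
\begin{equation}\label{ell}
[\rho]\le y,\quad \|w\|_\infty\le\log y\qquad\Longrightarrow\qquad
\|U\|_{C^1}\le C_1\log y,\quad [\na U]\le C_1y.
\end{equation}

\smallskip
2. \emph{The evolution equations.} Choose $y_0\ge e$ with $[\rho_{0,n}]\le y_0$ and $\|w_{0,n}\|_\infty\le\log y_0$. For a constant $L$ to be chosen, let $y(t)=\exp(e^{Lt}\log y_0)$, so that $y'=Ly\log y$. The set
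\[
\cK=\big\{v\in C([0,T];C^1(\bO)):\ v|_{\del\cO}=0,\ \|v(t)\|_{C^1}\le C_1\log y(t),\ [\na v(t)]\le C_1y(t)\big\}
\]
is nonempty, closed, and convex. For $v\in\cK$, we solve \eqref{rc}--\eqref{rw} with $v$ in place of $u$.

The linear problem \eqref{rc} has a unique solution, bounded in $H^1(0,T;L^2)\cap L^2(0,T;H^2)$ uniformly in $v$. Testing with $(c-\overline c)_+$ and $(\underline c-c)_+$ gives $\underline c\le c\le\overline c$.

Equation \eqref{rQ} is an ordinary differential equation in $Y_n$. We have $(K(Q,v),Q)=-\frac12(|Q|^2,\dv v)$, and $(R-M,Q)\le C\|Q\|^2$ because the quartic term dominates the cubic one. Hence $Q$ exists on $[0,T]$, and $Q$ and $\del_tQ$ are bounded uniformly in $v$.

Equations \eqref{rrho}--\eqref{rw} are ordinary differential equations along each trajectory of $v$. Since $|D_t\rho|\le3\rho|\dv v|$, and $D_t\rho\le0$ when $\rho\ge2n$, we have $0<\rho\le2n$ on $[0,T]$. If $L\ge nC_1$, then
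\[
\|w(t)\|_\infty\le\log y_0+nC_1\int_0^t\log y\,\md t'\le\log y(t).
\]
For two distinct trajectories $X_1,X_2$, put $\eta=|\rho(t,X_1)-\rho(t,X_2)|/|X_1-X_2|^{1/2}$. Subtract the two equations \eqref{rrho} and use $|X_1'-X_2'|\le C\|v\|_{C^1}|X_1-X_2|$. We find, with $C$ independent of $L$,
\[
\eta'\le C\big(\|v\|_{C^1}\eta+[\na v]\big)\le CC_1(\eta\log y+y).
\]
If $L\ge2CC_1$, then $y$ is a supersolution of this linear inequality, and so $[\rho(t)]\le y(t)$. We fix $L$ satisfying both conditions. The same two-trajectory argument bounds the Lipschitz constant of $w(t)$ uniformly in $v$.

\smallskip
3. \emph{The fixed point.} Let $S_v(t)=(\rho,w,c,Q)(t)$ be the state constructed in Step 2, and set $\mathcal Tv(t)=U(S_v(t))$. The family $\{S_v\}_{v\in\cK}$ is bounded and equicontinuous in $C([0,T];\mathcal S)$. For $c$ and $Q$ this follows from the bounds on their time derivatives. For $\rho$ and $w$ it follows from the bounds on $v$, $D_t\rho$, $D_tw$ and the uniform moduli of continuity in $x$. The map $v\mapsto S_v$ is continuous, by the $L^2$ estimate for differences in \eqref{rc} and continuous dependence for ordinary differential equations.

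On the states that occur, $U$ is Lipschitz into $H^1_0$ and, by \eqref{ell}, bounded in $C^{1,1/2}(\bO)$. By interpolation it is uniformly continuous into $C^1(\bO)$. Thus \eqref{ell} shows that $\mathcal T$ maps $\cK$ into itself. It is continuous, and its image is relatively compact by the Arzel\`a--Ascoli theorem. Schauder's theorem gives a fixed point $u$.

\smallskip
4. \emph{Removal of the cutoff.} Let $T'\le T$ be the largest time such that $\|Q\|\le\Lambda$ on $[0,T']$. On this interval $\vartheta=1$, so we have a relaxed solution there. By Proposition \ref{p:energy}, $\|Q(T')\|<\Lambda$. Hence $T'=T$.
\end{proof}

\section{The Relaxation Limit}\label{s:limit}

Let $(c_n,Q_n,\rho_n,w_n,u_n)$ be the solution given by Proposition \ref{p:exist}, with momentum $m_n$ and sink $r_n$. From now on $C$ is independent of $n$, and we pass to subsequences without relabeling. By \eqref{bd},
\begin{equation}\label{fbd}
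|f_n(\varphi)|\le C(1+\|M_n\|)\big(\|\varphi\|_\infty+\|\na\varphi\|_3\big).
\end{equation}

\subsection{Higher integrability of the density}

\begin{Lemma}\label{l:press}
Let $\theta=\frac\gamma3-\frac12>0$. Then $\iint\rho_n^{\gamma+\theta}\le C$.
\end{Lemma}

\begin{proof}
We drop the index $n$. The exponent $q=\gamma/\theta>3$ satisfies $\frac1q+\frac1s+\frac16=1$, and $\|\rho^\theta\|_q\le C$. With $\cB$ from Lemma \ref{l:bog}, let $\varphi=\cB\rho^\theta$. Then $\|\varphi\|_\infty+\|\na\varphi\|_q\le C$.

By \eqref{ren} and $r\le2\rho|\dv u|$, we have $\del_t\rho^\theta+\dv(\rho^\theta u)=h$ with $|h|\le C\rho^\theta|\dv u|$. Test this equation with $\cB^*\xi\in H^1(\cO)$, where $\xi\in L^2$:
\[
(\del_t\varphi,\xi)=(\rho^\theta u,\na\cB^*\xi)+(h,\cB^*\xi).
\]
In particular, $\del_t\varphi\in L^2(\cO_T)$, and $\varphi$ is admissible in \eqref{mom}. Taking $\xi=m$ and using $W^{1,s}\subset L^{3s/(3-s)}$, we get
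\[
|(m,\del_t\varphi)|+|(m,u\cdot\na\varphi)|\le C\|\rho^\theta\|_q\|u\|_{H^1}\|m\|_s\le C\|u\|_{H^1}.
\]
Now integrate \eqref{mom} over $(0,T)$. The endpoint values of $(m,\varphi)$ and the terms $a(u,\varphi)$, $f_n(\varphi)$, $(rw,\varphi)$ give bounded contributions, by \eqref{bd}, \eqref{small}, and \eqref{fbd}. Hence $\iint\rho^\gamma\dv\varphi\le C$. Since $\dv\varphi$ equals $\rho^\theta$ minus its mean, and this mean is bounded, the lemma follows.
\end{proof}

\subsection{Weak limits}\label{ss:weak}
By \eqref{bd} we may assume that $u_n\wto u$ in $L^2(0,T;H^1_0)$. For $\varphi\in H^1(\cO)$,
\begin{equation}\label{cweak}
\ddt(c_n,\varphi)=-D_0(\na c_n,\na\varphi)+(c_n,\dv(\varphi u_n)),
\end{equation}
so $\del_tc_n$ is bounded in $L^2(0,T;(H^1)')$. The Aubin--Lions lemma and the bound $\underline c\le c_n\le\overline c$ give
\begin{equation}\label{cconv}
c_n\to c\quad\text{in }C([0,T];(H^1)')\text{ and in }L^p(\cO_T)\text{ for all }p<\infty,
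\end{equation}
and $c_n\wto c$ in $L^2(0,T;H^1)$.

The fields $K(Q_n,u_n)$ are bounded in $L^2(0,T;L^{3/2})$. So by \eqref{rQ}, $(Q_n,Z)$ is bounded in $H^1(0,T)$ for each fixed eigenfunction $Z$. Since $Q_n$ is bounded in $L^\infty(0,T;H^1)$, it is relatively compact in $C([0,T];L^2)$. Interpolation with \eqref{bd} yields
\begin{equation}\label{Qconv}
Q_n\to Q\quad\text{in }C([0,T];L^4)\cap L^2(0,T;H^1),\qquad Q_n\wto Q\quad\text{in }L^2(0,T;H^2).
\end{equation}
Consequently, in $L^2(\cO_T)$,
\begin{equation}\label{Mconv}
M_n\wto M(Q),\qquad R(Q_n,c_n)\to R(Q,c),\qquad \Pi_n(c_n^2Q_n)\to c^2Q.
\end{equation}

Let $\varphi\in C_c^\infty(\cO)$. By \eqref{ren}, \eqref{mom}, \eqref{bd}, and \eqref{small}, each of $(\rho_n,\varphi)$ and $(m_n,\varphi)$ is the sum of a sequence bounded in $H^1(0,T)$ and a sequence tending uniformly to zero. By the Arzel\`a--Ascoli theorem,
\begin{equation}\label{rconv}
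\rho_n(t)\wto\rho(t)\ \text{ in }L^\gamma,\qquad m_n(t)\wto m(t)\ \text{ in }L^s\qquad\text{for every }t\in[0,T],
\end{equation}
and the limits are weakly continuous in time. Lemma \ref{l:prod} shows that $\rho_nu_n\to\rho u$ and $m_n\otimes u_n\to m\otimes u$, when tested against any bounded function. By \eqref{bd} and \eqref{small}, both $m_n-\rho_nu_n$ and $\rho_n|w_n|^2-m_n\cdot u_n$ tend to zero in $L^1(\cO_T)$. Therefore $m=\rho u$, and
\begin{equation}\label{quad}
\rho_nu_n\wto\rho u,\qquad m_n\otimes u_n\wto\rho u\otimes u,\qquad \rho_n|w_n|^2\wto\rho|u|^2\qquad\text{in }L^1(\cO_T).
\end{equation}

It remains to identify the pressure. Fix an integer $k\ge1$. For $n\ge k$, set
\[
z_n=\min\{\rho_n,k\},\qquad h_n=k\,\mathbf 1_{\{\rho_n\ge k\}}\dv u_n.
\]
Along each trajectory, $D_tz_n=-\rho_n\mathbf 1_{\{\rho_n<k\}}\dv u_n$ for almost every $t$, because the sink vanishes where $\rho_n<k$. So \eqref{liou} gives the first of the equations
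\begin{equation}\label{z}
\del_tz_n+\dv(z_nu_n)=h_n,\qquad \del_tz+\dv(zu)=h\qquad\text{in }\mathcal D'((0,T)\times\R^3).
\end{equation}
As above, we may assume that $h_n\wto h$ in $L^2(\cO_T)$, and that $z_n(t)\wto z(t)$ in every $L^p(\cO)$ with $p<\infty$, uniformly in $t$. Lemma \ref{l:prod} then gives the second equation. The limit $z$ is weakly continuous in time, $0\le z\le k$, and $z_n(0)\to z(0)$ strongly by \eqref{init}. A diagonal argument provides one subsequence for all $k$.

\subsection{The effective viscous flux}

\begin{Lemma}\label{l:flux}
For each fixed $k$, $\displaystyle\lim_{n\to\infty}\iint(\rho_n^\gamma-\lambda\dv u_n)(z_n-z)=0$.
\end{Lemma}

\begin{proof}
Let $g_n=z_n-z$. By Lemma \ref{l:press}, the integrand is bounded in $L^p(\cO_T)$ for some $p>1$. It therefore suffices to prove the statement with a weight $\psi\in C_c^\infty(\cO_T)$.

Put $A_n=\na\Delta^{-1}g_n$. This sequence is bounded in $L^\infty(0,T;W^{1,p})$ for every $p<\infty$. It tends to zero uniformly in $\cO_T$, since $\na\Delta^{-1}$ is compact from $L^4(\cO)$ to $C(\bO)$. By \eqref{z}, $\del_tA_n\in L^2(\cO_T)$, so $\varphi_n=\psi A_n$ is admissible in \eqref{mom}.

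Because $A_n$ is a gradient with divergence $g_n$, the functions $\varphi_n$, $\Omega(\varphi_n)$, and $\dv\varphi_n-\psi g_n$ tend to zero uniformly. Also $\na\varphi_n\wto0$ in $L^2(\cO_T)$. The term $(M_n,K(Q_n,\varphi_n))$ involves only $\varphi_n$ and $\Omega(\varphi_n)$, and the active stress converges strongly by \eqref{Mconv}. Hence $\int_0^Tf_n(\varphi_n)\,\md t\to0$. Using the second form of $a$ in \eqref{a}, and writing $V_n=\psi m_n$, we obtain from \eqref{mom} that
\begin{equation}\label{flux1}
\iint\psi(\lambda\dv u_n-\rho_n^\gamma)g_n=\iint V_n\cdot(\del_tA_n+u_n\cdot\na A_n)+o(1).
\end{equation}

Let $\Psi_n=\Delta^{-1}\dv V_n$ and $\Psi=\Delta^{-1}\dv(\psi m)$. The sequence $\Psi_n$ is bounded in $L^\infty(0,T;W^{1,s})$, and $\Psi_n(t)\wto\Psi(t)$ in $W^{1,s}$ for every $t$, by \eqref{rconv}. From \eqref{z},
\[
(V_n,\del_tA_n)=-(g_nu_n+z(u_n-u),\na\Psi_n)-(h_n-h,\Psi_n).
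\]
Since $\na A_n$ is symmetric, the integral on the right of \eqref{flux1} equals
\[
\iint u_n\cdot Z_n-\iint z\na\Psi_n\cdot(u_n-u)-\iint\Psi_n(h_n-h),\qquad Z_n^i:=V_n\cdot\na A_n^i-g_n\del_i\Psi_n.
\]
The third integral tends to zero, because $W^{1,s}$ embeds compactly in $L^2$ and so $\Psi_n\to\Psi$ in $L^2(\cO_T)$. The second tends to zero by Lemma \ref{l:prod}. For the first, we use $\dv(V_n-\na\Psi_n)=0$ and $\dv A_n=g_n$ to write
\[
Z_n^i=\dv\big((V_n-\na\Psi_n)A_n^i-A_n\del_i\Psi_n\big)+\del_i(A_n\cdot\na\Psi_n).
\]
As $A_n\to0$ uniformly, $Z_n(t)\to0$ in $\mathcal D'(\cO)$ for every $t$. By its definition, $Z_n$ is bounded in $L^\infty(0,T;L^p)$ for $\frac65<p<s$. Lemma \ref{l:prod} now gives $\iint u_n\cdot Z_n\to0$.
\end{proof}

\subsection{Strong convergence of the density}

\begin{Lemma}\label{l:strong}
$\rho_n\to\rho$ in $L^\gamma(\cO_T)$.
\end{Lemma}

\begin{proof}
In this proof $C$ is also independent of $k$. Let
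\[
W_n=(\rho_n^\gamma-z^\gamma)(z_n-z),\qquad d_k=\limsup_{n\to\infty}\iint W_n<\infty.
\]
We have the pointwise inequalities
\begin{equation}\label{W}
W_n\ge|z_n-z|^{\gamma+1},\qquad W_n\ge k^{\gamma-1}(k-z)^2\,\mathbf 1_{\{\rho_n\ge k\}}.
\end{equation}
Indeed, $W_n\ge(z_n^\gamma-z^\gamma)(z_n-z)$ because $0\le z\le k$, and $|x^\gamma-y^\gamma|\ge\max\{x,y\}^{\gamma-1}|x-y|$ for $x,y\ge0$. By Lemma \ref{l:flux} and the weak convergence of $z_n$ and $\dv u_n$,
\begin{equation}\label{dk}
d_k=\lambda\limsup_{n\to\infty}\iint(z_n\dv u_n-z\dv u).
\end{equation}

To estimate the right side, we use the convex function
\[
\Phi(y)=\Big(y+\frac1k\Big)\log\frac{ky+1}{k^2+1}-y,\qquad 0\le y\le k.
\]
Let $\ell_k=\log(k^2+1)$. The function $-\Phi'(y)=\ell_k-\log(ky+1)$ is convex and nonnegative, equals $\ell_k$ at $y=0$, and vanishes at $y=k$. Thus
\begin{equation}\label{Phi}
|\Phi'(y)|\le\ell_k\Big(1-\frac yk\Big),\qquad \Phi(y)-y\Phi'(y)=-y+\frac{\Phi'(y)}k.
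\end{equation}
Apply Lemma \ref{l:dl} to the second equation in \eqref{z}:
\[
\iint z\dv u=\int_\cO\big(\Phi(z(0))-\Phi(z(T))\big)\md x+\iint\Phi'(z)\Big(h+\frac{\dv u}k\Big).
\]
The same identity holds for $(z_n,u_n,h_n)$. In that case $\Phi'(z_n)h_n=0$, since $h_n$ vanishes unless $z_n=k$.

We subtract the two identities and let $n\to\infty$. The initial terms cancel by strong convergence, and $\liminf\int_\cO\Phi(z_n(T))\,\md x\ge\int_\cO\Phi(z(T))\,\md x$ by convexity. So \eqref{dk} gives
\[
d_k\le-\lambda\iint\Phi'(z)h+\frac{C\ell_k}k=-\lambda\lim_{n\to\infty}\iint\Phi'(z)h_n+\frac{C\ell_k}k.
\]
By \eqref{Phi} and \eqref{W},
\[
|\Phi'(z)h_n|\le\ell_k(k-z)\mathbf 1_{\{\rho_n\ge k\}}|\dv u_n|\le\ell_kk^{\frac{1-\gamma}2}W_n^{1/2}|\dv u_n|.
\]
Hence $d_k\le C\ell_k\big(k^{(1-\gamma)/2}d_k^{1/2}+k^{-1}\big)$, and therefore $d_k\to0$ as $k\to\infty$.

Finally, $\iint|\rho_n-z_n|\le k^{1-\gamma}\iint\rho_n^\gamma\le Ck^{1-\gamma}$, and the same bound holds for the weak limit $\rho-z$. With the first inequality in \eqref{W}, we get
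\[
\limsup_{n\to\infty}\iint|\rho_n-\rho|\le Ck^{1-\gamma}+Cd_k^{\frac1{\gamma+1}}.
\]
Letting $k\to\infty$ shows that $\rho_n\to\rho$ in $L^1(\cO_T)$. Lemma \ref{l:press} upgrades this to convergence in $L^\gamma(\cO_T)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We check the conditions of Definition \ref{def}. Condition (i) and the bounds $\underline c\le c\le\overline c$ follow from Proposition \ref{p:energy} and \S\ref{ss:weak}.

For (ii), we pass to the limit in \eqref{cweak}, and in \eqref{rQ} tested with a fixed eigenfunction. By \eqref{cconv}--\eqref{Mconv}, each product contains at most one factor that converges only weakly. The eigenfunctions span a dense subspace of $H^1(\cO;S^3_0)$, and every term of \eqref{Q} takes values in $S^3_0$. So we obtain \eqref{Q}, as well as \eqref{c} with its variational boundary condition. The conditions $u=0$ and $\del_{\vec n}Q=0$ on $\del\cO$ persist under weak convergence in $L^2(0,T;H^1_0)$ and $L^2(0,T;H^2)$.

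For a fixed test function, $f_n(\varphi)$ converges to \eqref{force} in $\mathcal D'(0,T)$. Using \eqref{small}, \eqref{quad}, and Lemma \ref{l:strong}, we obtain \eqref{u} from \eqref{mom}, and \eqref{rho} on the whole space from \eqref{ren} with $\beta(\rho)=\rho$. The initial conditions follow from \eqref{init}, \eqref{cconv}, \eqref{Qconv}, and \eqref{rconv}.

Condition (iv) is trivial for constant $g$, so we may assume $g(0)=0$. In \eqref{ren} with $\beta=g$, the sink term vanishes for large $n$. The functions $g(\rho_n)$ and $\rho_ng'(\rho_n)$ are bounded and converge in $L^2(\cO_T)$ by Lemma \ref{l:strong}. This gives (iv).

For (iii), note that $\cE_n\wto E$ in $L^1(0,T)$ by \eqref{cconv}, \eqref{Qconv}, \eqref{quad}, and Lemma \ref{l:strong}. Multiply \eqref{energy} by a nonnegative function in $C_c^\infty(0,T)$, integrate, and discard the two nonnegative integrals over $\cO$ on the left. The right side converges by \eqref{cconv} and \eqref{Mconv}, and the remaining dissipation is weakly lower semicontinuous. Thus, with $M=M(Q)$,
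\[
\ddt E+D_0\|\na c\|^2+a(u,u)+\Gamma\|M\|^2\le\Gamma(R(Q,c),M)-(cu,\na c)-\sigma_*(c^2Q,\na u)
\]
in $\mathcal D'(0,T)$. By Young's inequality, the right side is at most
\[
\frac\Gamma2\|M\|^2+\frac{D_0}2\|\na c\|^2+\frac\mu2\|\na u\|^2+C\big(\|u\|^2+\|Q\|^2+\|Q\|_4^4\big).
\]
Since $\del_{\vec n}Q=0$, an integration by parts shows that $(-\Delta Q,Q+c_*|Q|^2Q)\ge0$. Hence $\|M\|^2\ge\|\Delta Q\|^2+c_*^2\|Q\|_6^6$, and (iii) follows. \qed

\appendix
\section{Preliminaries}\label{app}

Throughout this appendix, $\cO$ is as in Theorem \ref{main}. The norm of $\mathrm{BMO}(\cO)$ is the $L^2$ norm plus the supremum of the mean oscillations over the sets $\cO\cap B_\delta(x)$, $x\in\cO$, $\delta>0$.

\begin{Lemma}[Lam\'e system]\label{l:lame}
Let $G\in C^{1/2}(\bO)$, and let $U\in H^1_0(\cO)$ satisfy $a(U,\varphi)=(G,\na\varphi)$ for all $\varphi\in H^1_0(\cO)$. Then
\begin{equation}\label{schauder}
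\|U\|_{C^{1,1/2}}\le C\|G\|_{C^{1/2}},\qquad \|\na U\|_{\mathrm{BMO}}\le C\|G\|_\infty.
\end{equation}
Consequently, for every $y\ge e$,
\begin{equation}\label{log}
\|U\|_{C^1}\le C\big(\|G\|_\infty\log y+y^{-1}\|G\|_{C^{1/2}}\big).
\end{equation}
\end{Lemma}

\begin{proof}
The first estimate in \eqref{schauder} is the global Schauder estimate for strongly elliptic systems in divergence form \cite[Chapter 5]{GM}. The second is proved in \cite{Acq}; see also \cite[Proposition 2.2]{SWZ}. For \eqref{log}, compare the means of $\na U$ over $\cO\cap B_\delta(x)$ at consecutive dyadic radii. This bounds the mean for $\delta=y^{-2}$ by $C\|\na U\|_{\mathrm{BMO}}\log y$, and $\na U(x)$ differs from that mean by at most $[\na U]/y$.
\end{proof}

\begin{Lemma}[Bogovskii operator {\cite[\S3.3]{NS}}]\label{l:bog}
There is a linear operator $\cB$, bounded from $L^p(\cO)$ to $W^{1,p}_0(\cO)^3$ for every $1<p<\infty$, such that
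\[
\dv\cB g=g-\frac1{|\cO|}\int_\cO g\,\md x,\qquad \|\cB\dv G\|_p\le C_p\|G\|_p\quad\text{for }G\in C_c^\infty(\cO)^3.
\]
By duality, its adjoint $\cB^*$ is bounded from $L^p(\cO)^3$ to $W^{1,p}(\cO)$ for every $1<p<\infty$.
\end{Lemma}

\begin{Lemma}\label{l:prod}
Let $p>\frac65$. Suppose that $g_n$ is bounded in $L^\infty(0,T;L^p)$, that $g_n(t)\wto g(t)$ in $L^p$ for almost every $t$, and that $v_n\wto v$ in $L^2(0,T;H^1_0)$. Then $\iint\psi g_nv_n\to\iint\psi gv$ for every $\psi\in L^\infty(\cO_T)$.
\end{Lemma}

\begin{proof}
The embedding of $L^p$ in $H^{-1}$ is compact. By dominated convergence, $\psi g_n\to\psi g$ in $L^2(0,T;H^{-1})$.
\end{proof}

\begin{Lemma}[DiPerna--Lions]\label{l:dl}
Let $z:[0,T]\to L^2(\cO)$ be weakly continuous with $0\le z\le k$, let $v\in L^2(0,T;H^1_0)$, and let $h\in L^2(\cO_T)$. Suppose that the zero extensions satisfy $\del_tz+\dv(zv)=h$ in $\mathcal D'((0,T)\times\R^3)$. Then, for $\Phi\in C^1([0,k])$,
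\[
\int_\cO\big(\Phi(z(T))-\Phi(z(0))\big)\md x=\iint\Big(\Phi'(z)h+\big(\Phi(z)-z\Phi'(z)\big)\dv v\Big).
\]
\end{Lemma}

\begin{proof}
Let $z_\varepsilon$ be the mollification of $z$ in $x$. The commutator lemma \cite[Lemma II.1]{DL} gives $\del_tz_\varepsilon+v\cdot\na z_\varepsilon\to h-z\dv v$ in $L^1(\cO_T)$. Multiply by $\Phi'(z_\varepsilon)$, integrate over $\cO_T$, and integrate the transport term by parts. Since $z_\varepsilon(t)\to z(t)$ in $L^2$ for every $t$, we can let $\varepsilon\to0$.
\end{proof}

\end{document}
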